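# Horseshoes and unimodal orbit spectra of a damped string from its equations of motion

Claude

*Autonomous unpublished manuscript*

We prove that the averaged equations of a resonantly forced, damped string have a horseshoe at every detuning beyond the fold of the planar response curve and at every sufficiently small damping. We also locate windows of damping in which a return map converges to the Hénon map, with a Jacobian that can be made as small as desired. It follows that the string has attracting sets whose periodic orbit spectrum is exactly unimodal at all periods, and strange attractors for a set of dampings of positive measure.

The unimodal return plot and the positive entropy are then shown to persist in the partial differential equation of the string. The proofs use no computation. They apply at weak damping, not at the parameter values of existing experiments.

## I. INTRODUCTION

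Two questions motivate this work. The first is whether the equations of a damped string can be proved to be chaotic. The second is why such a system should order its periodic orbits like a map of the interval, and whether this ordering is ever exact.

The first question is about forty years old. In 1984 Miles reduced the Kirchhoff–Narasimha equation [1] to four averaged equations and found a Hopf bifurcation [2]. Johnson and Bajaj found chaos in these equations numerically [3], and experiments followed [4,5]. O'Reilly and Holmes analyzed the chaos in the undamped, Hamiltonian limit [5,6], and O'Reilly located a Shil'nikov orbit of the damped equations numerically [7]. The most recent study, by Tufillaro, follows the route to chaos in three string models, again by simulation [8]. We know of no proof of chaos, or of a chaotic attractor, for the damped equations.

The second question comes from the experiment of Tufillaro, Wyckoff, Brown, Schreiber, and Molteno [9]. They found that a dissipative horseshoe organizes the motion of a wire. They also found that the orbits extracted up to period eleven are consistent with unimodal theory, and they estimated kneading sequences for the data and for a fitted model.

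Here we derive this structure from the equations of motion. At every detuning beyond the fold we prove four results.

1. There is a horseshoe for all sufficiently small dampings (Theorem 1).
2. For each $N\ge1$ there are windows of damping in which a return map converges to a Hénon map with Jacobian $1/[1+N(\kappa^2-1)]$. Here $\kappa>1$ is a scattering coefficient (Theorem 2).
3. The kneading sequences estimated in Ref. [9], and many others, are realized exactly, with the unimodal spectrum at all periods. Strange attractors occur for a set of dampings of positive measure (Theorem 3).
4. The unimodal return plot holds on an open set of solutions of the unaveraged string, and the entropy there is positive (Theorem 4).

Our orbits alternate between planar bursts and long waits near an unstable planar vibration. The bursts amplify a small out-of-plane oscillation, and the damping erodes it during the waits. The fold of the horseshoe occurs where the amplification is largest.

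Several ingredients are borrowed. Scattering along a saddle-center loop is due to Lerman [10] and to Mielke, Holmes, and O'Reilly [6]. Grotta Ragazzo related it to analytic continuation in time [11]. Homoclinic excursions were used to offset weak damping by Akingbade, Gidea, and Seara [12]. Rescaling a return map to the quadratic family is classical for homoclinic tangencies [13], and Sec. IV B uses the anti-integrable method of Ref. [14].

The plan of the paper is the following. Section II describes the model. Section III shows that the amplification never vanishes. Section IV constructs the return map and determines its orbit spectrum. Section V returns to the partial differential equation, and Sec. VI discusses the limits of the results.

## II. THE STRING MODEL

The transverse displacement $\mathbf u(x,t)\in\mathbb R^2$ of a string fixed at $x=0,\pi$ satisfies, in suitable units [1],

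$$\mathbf u_{tt}+2\epsilon\alpha\,\mathbf u_t-\Big(1+\frac{16\epsilon}{\pi}\int_0^\pi|\mathbf u_x|^2dx\Big)\mathbf u_{xx}=-2\epsilon f\sin x\,\cos(\Omega t)\,\mathbf e_1 ,\tag{1}$$

where $\Omega=1+\epsilon\beta$. Here $\alpha$ is the damping, $\beta$ the detuning, and $f>0$ the force. Motions $\mathbf u=\mathbf q_1(t)\sin x$ form an invariant set. Writing $\mathbf q_1=\mathrm{Re}[(A,B)e^{i\Omega t}]$ and averaging gives Miles' equations [2],

$$\begin{aligned}\dot A&=-\alpha A+i\big[(3|A|^2+2|B|^2-\beta)A+B^2\bar A+f\big],\\ \dot B&=-\alpha B+i\big[(3|B|^2+2|A|^2-\beta)B+A^2\bar B\big].\end{aligned}\tag{2}$$

Until Sec. V, time means the slow time $\epsilon t$.

For $\alpha=0$ the planar equilibria solve $(\beta-3A^2)A=f$. There are three of them when $4\beta^3>81f^2$. This is what we mean by *beyond the fold*, and we assume it throughout. The largest root satisfies $\beta/9<A^2<\beta/3$. Rescaling amplitude and time to make this root equal to one gives

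$$\beta=3+f,\qquad 0<f<6 .$$

With $Z=(A,B)$, Eq. (2) reads $\dot Z=i\,\partial H/\partial\bar Z-\alpha Z$, where

$$H=\tfrac32(|A|^2-1)^2-f|A-1|^2+(2|A|^2-\beta)|B|^2+\mathrm{Re}(A^2\bar B^2)+\tfrac32|B|^4 .$$

At $\alpha=0$ the point $O=(1,0)$ has planar eigenvalues $\pm\lambda$ and out-of-plane eigenvalues $\pm i\omega$, with

$$\lambda^2=f(6-f),\qquad \omega^2=f(2+f).$$

The out-of-plane part of the quadratic form of $H$ at $O$ is $-\|B\|^2$, where

$$\|B\|^2=f(\mathrm{Re}B)^2+(2+f)(\mathrm{Im}B)^2 .$$

We use two symmetries. The flow commutes with $B\mapsto-B$. It also multiplies the symplectic form by $e^{-2\alpha t}$, so the four multipliers of an orbit of period $\mathcal T$ come in pairs with product $e^{-2\alpha\mathcal T}$ [15].

## III. SCATTERING ALONG A PLANAR LOOP

Our aim in this section is to show that a planar burst can always amplify an out-of-plane oscillation. Set $\alpha=0$, and define

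$$k=\sqrt{2f/3}=2\cos\phi_0,\qquad 0<\phi_0<\pi/2,\qquad r=k-2\cos\phi .$$

Then Eq. (2) has the solutions

$$B=0,\qquad A=w(k-w),\qquad w=e^{i\phi},\qquad \dot\phi=\tfrac32kr .\tag{3}$$

This is checked by substitution, using $A-1=rw$ and $I:=|A|^2=1+kr$. There are two loops homoclinic to $O$. The *outer* loop is $\phi_0<\phi<2\pi-\phi_0$, and the *inner* loop is $|\phi|<\phi_0$.

To first order in $\alpha$, damping changes $H$ along the outer loop by $-c\alpha$, where

$$c=2\oint\mathrm{Im}(\bar A\,dA)=2\int_{\phi_0}^{2\pi-\phi_0}(k^2+2-3k\cos\phi)\,d\phi>0 .\tag{4}$$

The integrand is positive because $\cos\phi<k/2$ and $k<2$.

A small out-of-plane disturbance of either loop obeys

$$\dot B=i\big[(2|A|^2-\beta)B+A^2\bar B\big].\tag{5}$$

Let $L$ be the real $2\times2$ matrix of this system at $A=1$. The matrices $e^{Lt}$ are the rotations of the norm $\|\cdot\|$. Let $\Phi_\pm$ be the fundamental matrices with $\Phi_\pm(t)e^{-Lt}\to1$ as $t\to\pm\infty$. The *scattering matrix* $\Phi_+^{-1}\Phi_-$ has determinant one. We call it $M$ for the outer loop and $M_{\rm in}$ for the inner loop, and we put $\kappa=\|M\|$.

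**Proposition 1.** *For every $f\in(0,6)$ we have $\kappa>1$.*

*Proof.* We first bound $M_{\rm in}$. Suppose $k\ne1$, so that $A\neq0$. Write $B=(A/|A|)(\psi_1+i\psi_2)$ and $p=\mathrm{Re}(1/A)$. Equation (5) becomes

$$\dot\psi_1=(2I+fp)\psi_2,\qquad\dot\psi_2=-fp\,\psi_1 .$$

The quantity $\mathcal N=f\psi_1^2+(2+f)\psi_2^2$ therefore satisfies

$$|\dot{\mathcal N}|=4f\,|(I-p)\psi_1\psi_2|\le (2f/\omega)\,|I-p|\,\mathcal N .$$

From Eq. (3) we find $I-p=rg$, where

$$g=\frac{3k}2+\frac{k^2-1}{2k}\Big(\frac1I-1\Big).$$

Changing the variable from $t$ to $\phi$ gives

$$\log\|M_{\rm in}\|\le\frac k\omega\int_{-\phi_0}^{\phi_0}|g|\,d\phi .$$

On the inner loop $I=1+k^2-2k\cos\phi\le1$, and

$$\int_{-\phi_0}^{\phi_0}\frac{|k^2-1|}{I}\,d\phi=4\arctan\Big|\tan\frac{3\phi_0}2\Big|=\begin{cases}6\phi_0,&k>1,\\4\pi-6\phi_0,&k<1.\end{cases}$$

For $1<k<2$ we have $\phi_0<\pi/3$, and so $\int|g|=\phi_0(2k+4/k)\le2\pi$. For $k<1$ the triangle inequality gives

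$$\int|g|\le4k\phi_0+\frac4k\arcsin\frac k2\le\frac{4\pi}3+\frac{2\pi}3 ,$$

since both terms increase with $k$ on $(0,1]$. Also $\omega^2\ge2f=3k^2$. Hence

$$\log\|M_{\rm in}\|\le\pi\sqrt{4/3}.\tag{6}$$

By continuity this holds at $k=1$ as well.

Next we continue the outer loop to complex time. With $w_0=e^{i\phi_0}$, Eq. (3) gives

$$\frac{w-w_0}{w-\bar w_0}=\text{const}\cdot e^{\lambda t}.$$

Thus $w$ maps the strip $0<\mathrm{Im}\,t<\pi/\lambda$ conformally onto the unit disk, and the upper edge of the strip is the inner loop. Regard Eq. (5) and its conjugate as a system for independent unknowns $B$ and $\tilde B$, with $\bar A$ replaced by $w^{-1}(k-w^{-1})$. Its only singularity in the strip is at $w=0$. With $\tilde B=w^{-3}C$, the system there is

$$w\frac{d}{dw}\begin{pmatrix}B\\C\end{pmatrix}=\left[\begin{pmatrix}4/3&-2k/3\\2/(3k)&5/3\end{pmatrix}+O(w)\right]\begin{pmatrix}B\\C\end{pmatrix}.$$

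The exponents are $\frac32\pm\frac i2\sqrt{5/3}$. The monodromy around the singularity therefore has eigenvalues $-\exp(\pm\pi\sqrt{5/3})$.

Finally we compute the monodromy in a second way. The coefficients converge exponentially to $L$ at both ends of the strip. So $\Phi_\pm$ extend to the respective ends with the same asymptotics. On the upper edge they equal the corresponding matrices of the inner loop, multiplied on the right by $D=e^{i\pi L/\lambda}$.

Continuing $\Phi_-$ below the singularity gives $\Phi_+M$. Continuing it above gives $\Phi_+D^{-1}M_{\rm in}D$. Up to conjugacy and inversion, the monodromy is thus $M^{-1}D^{-1}M_{\rm in}D$.

If $\kappa=1$, then $M$ is a rotation and commutes with $D$. The monodromy is then conjugate to $M^{-1}M_{\rm in}$ or its inverse. By Eq. (6) its spectral radius is at most $\exp(\pi\sqrt{4/3})$. This contradicts the eigenvalues found above. ∎

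## IV. TOPOLOGICAL ANALYSIS OF THE RETURN MAP

### A. Bursts and waits

We begin by describing all the orbits we need with three equations. In this section, estimates $O(\cdot)$ and $o(1)$ hold together with derivatives up to any prescribed order, including derivatives in the parameter. They are uniform on compact sets of the scaled variables. The local coordinates are taken smooth enough for this purpose.

**Near the equilibrium.** Straightening the invariant manifolds and their strong foliations [16] gives coordinates $(x,y,z)\in\mathbb R^2\times\mathbb C$, depending on $\alpha$, in which

$$\dot x=(\lambda+\cdots)x,\qquad\dot y=(-\lambda+\cdots)y,\qquad\dot z=V(z,\alpha)+xy\,E(x,y,z,\alpha).$$

We choose them so that the reflection is $z\mapsto-z$, and so that $|z|=\|B\|$ to first order at $O$. The outer loop leaves along $x>0$ and returns along $y>0$. A polynomial change of $z$ puts $V$ in the form

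$$V=(i\omega(\alpha)-\alpha)z+V_3(\alpha)|z|^2z+O(|z|^5),\qquad\omega(0)=\omega .$$

At $\alpha=0$ the function $H=-|z|^2+O(|z|^4)$ is conserved on the center manifold, so $\mathrm{Re}\,V_3(0)=0$. Let $\varphi_t$ be the flow of $V$.

We use Deng's lemma [17] in the following form. Let $d>0$ be small. For all $T\ge1$ and all small $z_0$ and $\alpha\ge0$, there is exactly one local solution with $y(0)=d$, $z(0)=z_0$, and $x(T)=d$. It depends smoothly on $(T,z_0,\alpha)$, and

$$x(0),\quad y(T),\quad z(T)-\varphi_T(z_0)\;=\;O(e^{-0.95\lambda T}).\tag{7}$$

We also need a lower bound. For small $d$, Gronwall's inequality bounds the linearized local flow by a constant times $e^{1.05\lambda T}$. Differentiating the condition $x(T)=d$ then gives

$$|\partial x(0)/\partial T|\ge\text{const}\cdot e^{-1.05\lambda T}.\tag{8}$$

Now let $n$ be a large integer, and scale

$$\alpha=\frac{\omega\nu}{4\pi n},\qquad z=\sqrt\alpha\,\zeta,\qquad J=|\zeta|^2 ,$$

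with $\nu$ in a compact subset of $(0,\infty)$. The flow $\varphi_t$ satisfies

$$\dot\zeta=i\omega\zeta+O(1/n),\qquad\dot J=-2\alpha J+O(1/n^2).\tag{9}$$

**Around the loop.** The flow along the outer loop takes a point $(y,\zeta)$ of the section $x=d$ to a point $(x^+,\zeta^+)$ of the section $y=d$. We claim that

$$\frac{x^+}\alpha=\ell\,\big(|M\zeta|^2-|\zeta|^2-c\big)+\ell'\,\frac y\alpha+O(1/n),\qquad\zeta^+=M\zeta+O(1/n),\tag{10}$$

with constants $\ell\ne0$ and $\ell'$. Here $M$ is the scattering matrix up to rotations, so its singular values are $\kappa^{\pm1}$.

To see this, note that $x^+$ is even in $z$ and $z^+$ is odd. On the local parts of the loop the linearized equation for $z$ is exactly $\dot z=i\omega z$, which identifies $M$. At $\alpha=0$, the function $H$ is constant on strong stable and strong unstable fibers. It therefore equals $-|z|^2+\cdots$ at a departure with $y=0$, and $-|z^+|^2+x^+/\ell+\cdots$ at the arrival. Conservation of $H$ gives the quadratic terms. The term $-c$ is Melnikov's formula for the planar loop, Eq. (4).

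Rotate $z$ so that the direction most stretched by $M$ is the real axis. The relative gain in $J$ at the angle $\theta$ is then

$$\gamma(\theta)=|Me^{i\theta}|^2-1=(\kappa^2-1)\cos^2\theta-(1-\kappa^{-2})\sin^2\theta .$$

By Proposition 1, $\gamma$ has a positive nondegenerate maximum at $0$, and $\gamma'<0$ on $(0,\pi/2)$.

An *$N$-burst* is an orbit segment that starts on $x=d$, follows the outer loop $N$ times, and ends on $y=d$. We label it by $v=(\xi,\eta,s)$. Here $\eta=y/\alpha$ and $s=\arg\zeta$ are taken at the start, and $\xi=x/\alpha$ at the end. Let $J^-$ and $J^+$ be the initial and final values of $J$.

**Lemma 1.** *Fix $N\ge1$ and an interval $|s|\le s_1$ on which $\gamma>0$. For large $n$ there is a smooth family of $N$-bursts of duration $O(\log n)$, labeled by $v$, for $s$ in this interval and $(\xi,\eta)$ in a fixed neighborhood of zero. Their scaled end points converge with derivatives as $n\to\infty$. At $\xi=\eta=0$,*

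$$J^-\to\frac c{\gamma(s)},\qquad J^+\to\frac c{\gamma(s)}+Nc .$$

*The labels $v$ are coordinates on an open part of the section $x=d$, and $|\partial J^-/\partial\xi|\ge n^{-C}$ for some constant $C$.*

*Proof.* Write the $N-1$ intermediate passage times near $O$ as $T'+t_j$. Here $T'$ is the multiple of $2\pi/\omega$ nearest to $(3/\lambda)\log n$. The terms in Eq. (7) are then $o(1)$, even after division by $\alpha$.

Let $(y_j,\zeta_j)$ be the $j$th departure and $x_j^+$ the $j$th arrival. By Eqs. (7), (9), and (10), the matching conditions for $j<N$ are

$$x_j^+/\alpha=o(1),\qquad y_{j+1}/\alpha=o(1),\qquad\zeta_{j+1}=e^{i\omega t_j}M\zeta_j+o(1).$$

In the limit, with $\xi=\eta=0$, every loop satisfies $J_j\gamma(\theta_j)=c$, where $\zeta_j=\sqrt{J_j}e^{i\theta_j}$. Also $J_{j+1}=J_j+c$.

These equations can be solved in succession. First, $\theta_1=s$ gives $J_1=c/\gamma(s)$. For $j\ge2$ we have $0<c/J_j<\gamma(0)$, which determines $\theta_j\in(0,\pi/2)$ with $\gamma'(\theta_j)\ne0$. The angles then determine the $t_j$. Each step is nondegenerate, so the implicit function theorem gives the family and its convergence.

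Conversely, the flow determines $\xi$ as a smooth function of the starting point $(\eta,s,J^-)$. So $v$ is a coordinate system. The burst lasts a time $O(\log n)$, so Gronwall's inequality gives $|\partial\xi/\partial J^-|\le n^C$. ∎

**The return map.** Let a burst $v$ be followed by a wait near $O$, during which $\zeta$ makes $n$ turns, and then by a burst $\bar v$. Precisely, we require the lifted angle of $\zeta$ to go from a fixed continuous branch of $\arg\zeta^+$ to $2\pi n+\bar s$. In this section a bar on a burst label denotes the next iterate.

By Eqs. (7) and (9), this requirement determines the waiting time $T(v,\bar s,\nu)$, with

$$T=2\pi n/\omega+O(1),\qquad\partial T/\partial\bar s=1/\omega+o(1).$$

The wait multiplies $J$ by $e^{-\nu}+O(1/n)$. Put $\delta=e^{-2\pi n\lambda/\omega}$. Matching $x$, $y$, and $J$ gives the equations of the return map $R:v\mapsto\bar v$,

$$\xi=F(v,\bar s,\nu),\qquad\bar\eta=G(v,\bar s,\nu),\qquad\Psi(v,\bar v,\nu)=0 ,\tag{11}$$

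where

$$F,\,G=O(\delta^{0.9}),\qquad\Psi=J^-(\bar v,\nu)-e^{-\nu}J^+(v,\nu)+O(1/n).\tag{12}$$

The last error term depends on $\bar v$ only through $\bar s$. Subscripts will denote partial derivatives, and we put $\Gamma=F_{\bar s}\Psi_{\bar\xi}$. Equation (8) and Lemma 1 give, for large $n$,

$$|F_{\bar s}|\ge\delta^{1.1},\qquad|\Gamma|\ge\delta^{1.1}.\tag{13}$$

### B. Horseshoe identification

Away from the maximum of $\gamma$, two angles give the same gain. An orbit may choose either one at each burst.

**Theorem 1.** *For each $f\in(0,6)$ and every sufficiently small $\alpha>0$, a Poincaré map of Eq. (2) has a compact invariant set on which it is conjugate to the full shift on two symbols.*

*Proof.* Take $N=1$ and fix $\nu_0\in(0,\log\kappa^2)$. Let $n$ be the integer part of $\omega\nu_0/(4\pi\alpha)$, so that $\nu\to\nu_0$ as $\alpha\to0$. Define $s_0\in(0,\pi/2)$ by $\gamma(s_0)=e^{\nu_0}-1$.

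Consider Eq. (11) for a bi-infinite sequence $(v_j)$. In the limit it is solved by $\xi_j=\eta_j=0$ and $s_j=\pm s_0$, with arbitrary signs. The linearization at such a solution is triangular. It is the identity, up to a shift, in $\xi$ and $\eta$. In the variables $h_j=(c/\gamma)'(s_j)\,\Delta s_j$, the remaining diagonal block is

$$(h_j)\mapsto(h_{j+1}-e^{-\nu_0}h_j).$$

So the linearization is invertible on bounded sequences, uniformly in the signs.

For small $\alpha$, the contraction principle gives exactly one orbit in a fixed small neighborhood of each limiting solution. By uniqueness, this correspondence commutes with the shift. By uniqueness and compactness, it is continuous in the product topology. It is injective because the signs of the $s_j$ can be read off the orbit. ∎

### C. The Hénon limit

At the maximum of $\gamma$ the two angles merge and the return map folds. The limiting map is

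$$T_{a,b}(X,Y,U)=\big(a-X^2-\sqrt b\,Y+U,\ \sqrt b\,X,\ bU\big).$$

The plane $U=0$ is invariant and attracting. On it, $T_{a,b}$ is the Hénon map with Jacobian $b$.

**Theorem 2.** *Fix $f\in(0,6)$ and integers $N\ge1$ and $m\ge3$. Put*

$$b=\frac1{1+N(\kappa^2-1)} .$$

*There are dampings $\alpha_n\sim\omega\log(1/b)/(4\pi n)$, exponentially small numbers $\sigma_n\ne0$, and coordinates $(X,Y,U)$ on a Poincaré section with the following property. At damping $\alpha_n+\sigma_na$, the return map of Eq. (2) converges to $T_{a,b}$ as $n\to\infty$. The convergence is in $C^m$ on every compact set of $(X,Y,U,a)$.*

The difficulty is that the rescaling is exponentially fine, while $\Psi$ is known only to accuracy $o(1)$. We overcome it by expanding about an exact saddle-node orbit. There the pairing of multipliers fixes the linear terms.

*Proof. Step 1: a saddle-node orbit.* Set $\bar v=v$ in Eq. (11). The first two equations determine $\xi,\eta=O(\delta^{0.9})$ as functions of $(s,\nu)$. The third becomes $\psi(s,\nu)=0$, where

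$$\psi=(1-e^{-\nu})\frac c{\gamma(s)}-e^{-\nu}Nc+o(1).$$

In the limit, $\psi=\psi_s=0$ at $s=0$ and $e^{-\nu}=b$. At that point $\psi_\nu\neq0$ and $\psi_{ss}\ne0$. So for large $n$ the exact equations $\psi=\psi_s=0$ have a nearby solution. It gives a fixed point $v_*$ of $R$, at a parameter $\nu_*$, with multiplier one.

The orbit has period $\mathcal T=2\pi n/\omega+O(\log n)$, so $b'=e^{-2\alpha\mathcal T}\to b$. Two of its four multipliers equal one, counting the flow direction. By the pairing of Sec. II, the other two equal $b'$. Hence

$$\det(\mu-DR)=(\mu-1)(\mu-b')^2 .$$

*Step 2: the linear terms.* From now on, derivatives are evaluated at this orbit. For $\varpi=\xi,\eta,s$, write $P_\varpi=\Psi_\varpi+\mu\Psi_{\bar\varpi}$. Linearizing Eq. (11) gives

$$\det\begin{pmatrix}1-F_\xi&-F_\eta&-F_s-\mu F_{\bar s}\\-G_\xi&\mu-G_\eta&-G_s-\mu G_{\bar s}\\P_\xi&P_\eta&P_s\end{pmatrix}=\Gamma\,(\mu-1)(\mu-b')^2 ,$$

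because the coefficient of $\mu^3$ on the left is $\Gamma$.

By Eq. (12), the left side is $\mu P_s+O(\delta^{0.9})$ and the right side is $O(\delta^{0.9})$. Therefore $\Psi_s,\Psi_{\bar s}=O(\delta^{0.9})$. Expanding the determinant again with this information, we obtain, coefficient by coefficient in $\mu$,

$$\mu P_s+\mu(F_s+\mu F_{\bar s})P_\xi+(G_s+\mu G_{\bar s})P_\eta=\Gamma(\mu-1)(\mu-b')^2+O(\delta^{1.8}).\tag{14}$$

The constant term reads $G_s\Psi_\eta=-\Gamma b'^2+O(\delta^{1.8})$. With Eq. (13), this gives $|G_s|\ge\text{const}\cdot\delta^{1.1}$.

*Step 3: delay coordinates.* Put

$$K=\tfrac12(c/\gamma)''(0)>0,\qquad J_0=c/\gamma(0),\qquad\rho=\Gamma/K .$$

Up to constant factors, $|\rho|$ lies between $\delta^{1.1}$ and $\delta^{0.9}$. Define coordinates $(S_{-1},S_0,S_1)$ and a parameter $\tau$ by

$$\begin{aligned}s-s_*&=\rho S_0,&\xi-\xi_*&=\rho\,(F_sS_0+F_{\bar s}S_1),\\ \eta-\eta_*&=\rho\,(G_sS_{-1}+G_{\bar s}S_0),\qquad&\nu-\nu_*&=-\rho^2K\tau/J_0 .\end{aligned}$$

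This change is invertible, since $F_{\bar s}$ and $G_s$ are nonzero. On compact sets, $\xi-\xi_*$ and $\eta-\eta_*$ are $O(\rho\delta^{0.9})$.

Expand the first two equations of (11) about the fixed point. All terms other than those linear in $s$ and $\bar s$ on the right sides are $O(\rho\delta^{1.8})$. Dividing by $\rho F_{\bar s}$ and $\rho G_s$, respectively, gives

$$\bar S_0=S_1+O(\delta^{0.7}),\qquad\bar S_{-1}=S_0+O(\delta^{0.7}).\tag{15}$$

Now expand $\Psi/\rho^2$, and write $S_2=\bar S_1$. The terms linear in $v$ and $\bar v$ have coefficients $O(\delta^{-0.2})$ in the new coordinates. Substituting Eq. (15) in them therefore costs only $O(\delta^{0.5})$. After this substitution, the coefficient of $S_{j-1}$ is $\rho^{-1}$ times the coefficient of $\mu^j$ on the left of Eq. (14). These terms thus sum to

$$K\big[S_2-(1+2b)S_1+(2b+b^2)S_0-b^2S_{-1}\big]+o(1).$$

By Eq. (12) and Lemma 1,

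$$\Psi_{\bar s\bar s}\to2K,\qquad\Psi_{ss}\to-2bK,\qquad\Psi_{s\bar s}\to0,\qquad\Psi_\nu\to J_0 .$$

These contribute $K(S_1^2-bS_0^2-\tau)+o(1)$. Every other term of $\Psi/\rho^2$ is $O(\delta^{0.9})$. The third equation of (11) is therefore

$$S_2=(1+2b)S_1-(2b+b^2)S_0+b^2S_{-1}-S_1^2+bS_0^2+\tau+o(1).\tag{16}$$

The errors in Eqs. (15) and (16) tend to zero with their derivatives in all variables, barred and unbarred. By the implicit function theorem, $R$ is defined on any given compact set for large $n$, and it converges in $C^m$ to the map obtained by dropping the errors.

*Step 4: factorization.* Define

$$U=S_1-(1+b)S_0+bS_{-1}+S_0^2-\frac\tau{1-b}.$$

The limit of Eq. (16) is exactly $\bar U=bU$. With

$$X=S_0-\frac{1+b}2,\qquad Y=\sqrt b\,\Big(S_{-1}-\frac{1+b}2\Big),\qquad a=\frac\tau{1-b}-\frac{(1+b)^2}4 ,$$

the limiting map is $T_{a,b}$. The damping is an affine function of $a$, with slope of order $\rho^2/n$. ∎

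For large $a$ the Hénon map has a complete hyperbolic horseshoe [18]. Each window therefore contains the whole formation of a dissipative horseshoe, starting from its first saddle-node bifurcation.

### D. Periodic orbit spectra

Since $b\to0$ as $N\to\infty$, we can now compare the string with the unimodal map $Q_a(X)=a-X^2$. Fix $a_0\in(1,2)$, and choose $X_0$ with

$$a_0<X_0<\tfrac12\big(1+\sqrt{1+4a_0}\big).$$

Then $Q_{a_0}$ maps $[-X_0,X_0]$ into its interior. This interval contains every periodic orbit except the left fixed point, which is also absent from the attractor in Ref. [9]. Let

$$\mathcal B=[-X_0,X_0]\times\{Y^2+U^2\le\varrho^2\},$$

with $\varrho$ small. For $a$ near $a_0$, the map $T_{a,0}=(Q_a(X)+U,0,0)$ takes $\mathcal B$ into its interior.

Choose $N$ large and then $n$ large. By Theorem 2, $R$ is then as close as we wish to $T_{a,0}$ in $C^3$, jointly in the point and in $a$. In particular, $\mathcal B$ is a trapping region for $R$. We name orbits as in Ref. [9], with the symbol 0 for $X<0$ and 1 for $X>0$.

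**Theorem 3.** *Fix $f\in(0,6)$. The following sets of dampings exist arbitrarily close to zero.*

*(a) Suppose $Q_{a_0}$ has a hyperbolic attracting cycle that does not contain $0$. Then, for an interval of dampings, the periodic orbits of $R$ in $\mathcal B$ correspond one to one with those of $Q_{a_0}$ in $[-X_0,X_0]$. The correspondence holds at all periods and preserves periods and symbolic names. The two maps have the same topological entropy.*

*(b) Suppose $0$ is strictly preperiodic under $Q_{a_0}$, and let $P$ be any integer. Then, for a set of dampings of positive Lebesgue measure, $R$ has in $\mathcal B$ a Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent. For these dampings the same correspondence of orbits holds up to period $P$.*

*Proof.* (a) The cycle attracts the critical point, and the complement of its basin is a compact expanding set [19]. Let $\Lambda$ be the union of this set and the cycle. Then $\Lambda\times\{0\}$ is a locally maximal hyperbolic set of $T_{a_0,0}$. It avoids $X=0$ and contains the chain recurrent set.

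The chain recurrent set is upper semicontinuous, so the nonwandering set of $R$ lies near $\Lambda\times\{0\}$. Hyperbolic sets of smooth, possibly noninvertible, maps are stable at the level of bi-infinite orbits [20]. Thus the orbits of $R$ that stay near $\Lambda\times\{0\}$ are conjugate, by a map that moves points only slightly, to the bi-infinite orbits of $Q_{a_0}$ in $\Lambda$. This gives both assertions.

(b) We use the theorem of Wang and Young [21]. It concerns $C^3$ families of embeddings of an interval times a disk. If the family is sufficiently $C^3$-close to a singular family $(\mathcal F_a,0)$, then a set of parameters of positive measure has an SRB measure with a positive exponent. The singular family must satisfy three conditions:

- $\mathcal F_{a_0}(\cdot,0)$ is a Misiurewicz map;
- its critical value moves with $a$ transversally to the continuation of its orbit;
- some derivative of $\mathcal F_{a_0}$ in a disk direction is nonzero at the critical point.

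Here $\mathcal F_a=Q_a(X)+U$. The first condition holds because $Q_{a_0}$ has negative Schwarzian derivative and a strictly preperiodic critical point. The second holds at every such parameter of the quadratic family [22]. The third holds because $\partial\mathcal F_a/\partial U=1$. The damping is affine in $a$, so positive measure in $a$ gives positive measure in $\alpha$.

All cycles of $Q_{a_0}$ are repelling and avoid $0$. The finitely many cycles of period at most $P$ therefore continue uniquely to $R$, with the same names. By compactness no others appear. This holds once the interval of $a$ is short enough and $R$ is close enough to $T_{a,0}$, and we apply the theorem on such an interval. ∎

The kneading sequences estimated in Ref. [9] are $\overline{10111101111}$ for the experiment and $\overline{10110}$ for the fitted model. Each is the kneading sequence of a quadratic map of the type in part (a). So at every detuning beyond the fold, each of the two spectra is realized by Eq. (2), with no missing or extra orbit at any period.

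## V. THE UNAVERAGED STRING

We now restore the drive oscillation and all the higher modes. Time is again the time of Eq. (1), and primes denote derivatives with respect to it. The equation is locally well posed in $(H^2\cap H^1_0)\times H^1_0$, and solutions continue as long as this norm stays bounded [23].

**Theorem 4.** *Fix $f\in(0,6)$, $a\in(1,2)$, and a tolerance $\varsigma>0$. There is a damping $\alpha>0$ such that, for all sufficiently small $\epsilon>0$, Eq. (1) has a nonempty open set of initial data with the following properties. The solutions are global, and all modes above the first decay exponentially. The envelope of the first mode returns to $\mathcal B$ forever, and its successive coordinates obey*

$$|X_{j+1}-Q_a(X_j)|<\varsigma .\tag{17}$$

*If $Q_a$ has positive topological entropy and $\varsigma$ is small, then the single-mode solutions of this kind include a compact invariant set of positive topological entropy.*

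*Proof.* Choose $\varrho$, $N$, and $n$ so that $R$ maps $\mathcal B$ into its interior and satisfies Eq. (17) with $\varsigma/2$ in place of $\varsigma$. This fixes $\alpha$.

Write $\mathbf u=\sum\mathbf q_j\sin jx$ and $S=8\sum j^2|\mathbf q_j|^2$. For $j\ge2$,

$$\mathbf q_j''+2\epsilon\alpha\,\mathbf q_j'+j^2(1+\epsilon S)\mathbf q_j=0 .$$

Define

$$E_j=\frac{|\mathbf q_j'|^2}{1+\epsilon S}+j^2|\mathbf q_j|^2,\qquad D_j=|\mathbf q_j'|^2-j^2|\mathbf q_j|^2,\qquad W_j=2j\,\mathbf q_j\cdot\mathbf q_j' .$$

The sum $\mathcal E=\sum_{j\ge2}j^2E_j$ is equivalent to the squared norm of the higher modes.

Suppose that $\mathcal E\le\epsilon$ and that the first mode stays in a fixed bounded set. Then $S'=8W_1+O(\epsilon)$, and uniformly in $j\ge2$,

$$\begin{aligned}E_j'&=-\epsilon\,(2\alpha+4W_1)(E_j+D_j)+O(\epsilon^2E_j),\\W_j'&=2jD_j+O(\epsilon jE_j),\qquad D_j'=-2jW_j+O(\epsilon jE_j).\end{aligned}$$

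The last two equations also hold for $j=1$, with errors $O(\epsilon)$. It follows that the corrected energy

$$\tilde E_j=E_j+\epsilon\Big[4|\mathbf q_1|^2E_j+\frac{\alpha W_j}j+\frac{2(jW_1W_j+D_1D_j)}{j^2-1}\Big]=(1+O(\epsilon))E_j$$

satisfies $\tilde E_j'=-2\epsilon\alpha E_j+O(\epsilon^2E_j)$. For small $\epsilon$ we conclude that

$$\mathcal E(t)\le2\mathcal E(0)e^{-\epsilon\alpha t}.$$

Define the envelope to be $(\mathbf q_1-i\mathbf q_1'/\Omega)e^{-i\Omega t}$, corrected by the usual near-identity transformation of first-order averaging. Under the same suppositions, it satisfies Eq. (2) in slow time with an error $O(\epsilon)$. The return times to $\mathcal B$ are bounded in slow time, and the crossings are transversal. So each return differs from $R$ by $O(\epsilon)$.

Now take data with $\mathcal E(0)<\epsilon/4$ and with the envelope in a thin open flow box through the interior of $\mathcal B$. The two estimates above preserve the suppositions from each return to the next. This proves global existence, decay, and Eq. (17).

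Suppose finally that $Q_a$ has positive entropy. Then some iterate $Q_a^p$ maps each of two disjoint closed intervals $I_0,I_1$ over a neighborhood of their union [19]. Consider single-mode solutions. Their return map is continuous on the product of $\mathcal B$ with the circle of drive phases.

For small $\varsigma$, Eq. (17) has the following consequence. Any path of such data along which $X$ crosses $I_0$ or $I_1$ contains a subpath whose $p$th image crosses whichever of the two intervals we choose. By nested subpaths, every sequence of the two intervals is realized. The $p$th iterate of the return map thus has a compact invariant set that factors onto the full shift. The return times are bounded, so the flow has positive entropy. ∎

## VI. CONCLUDING REMARKS

We have derived from the string equations the two topological features that Ref. [9] inferred from data: a dissipative horseshoe and a unimodal orbit spectrum. Both come from two properties of one planar loop. The damping does work of the right sign on it, $c>0$, and the loop scatters, $\kappa>1$. These hold at every detuning beyond the fold. The scattering coefficient also fixes the Jacobian of the limiting Hénon map.

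The results have clear limits. The horseshoe of Theorem 1 exists for all small dampings, but the windows of Theorems 2 and 3 are exponentially narrow. Our attractors consist of nearly planar bursts, so they differ from the whirling attractors seen at larger damping in Refs. [3,8,9]. A proof of chaos at those parameter values is still lacking. We also make no claim about the global torsion of the template, which refers to an embedding in three dimensions. Lastly, the exact spectra and the SRB measures are established for the averaged equations. For Eq. (1) we have proved the statements of Theorem 4.
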